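\documentclass[10pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fraisse}{Fra\"iss\'e }
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\aut}[1]{\mathop{\mathrm{Aut}}(#1)}
\newcommand{\tp}{\mathop{\mathrm{tp}}}

\title{Ample Generics and the Hrushovski Property: a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

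\begin{abstract}
  We show that for a homogeneous structure in a finite binary language
  with ample generics, the Hrushovski property is equivalent both to
  amenability of the automorphism group and to the absence of the
  strict order property. The same holds in any arity for
  $\omega$-categorical structures with canonical amalgamation, and for
  those whose pairs of partial isomorphisms have cofinal amalgamation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Comeager conjugacy classes are a basic tool in the study of
automorphism groups of \Fraisse limits. Hodges, Hodkinson, Lascar and
Shelah \cite{HHLS} used them to prove the small index property of the
random graph. Kechris and Rosendal \cite{KR} showed that their presence
in every dimension makes all homomorphisms into separable groups
continuous. One would therefore like to know which combinatorial
features of a \Fraisse class are responsible for them.

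The following two notions are the subject of this paper.

\begin{definition}
  A Polish group $G$ has {\it ample generics\/} if for every $n$ the
  diagonal conjugation action of $G$ on $G^n$ has a comeager orbit. A
  \Fraisse class $\cK$ has the {\it Hrushovski property\/} (also called
  EPPA) if every $A \in \cK$ is contained in some $B \in \cK$ such that
  all partial isomorphisms of $A$ extend to automorphisms of $B$.
\end{definition}

The Hrushovski property, together with a sufficiently symmetric way to
amalgamate, implies ample generics. This is how they are obtained for
the random graph \cite{Hr, HHLS} and for the rational Urysohn space
\cite{So}. Generic tuples found in this way have finite orbits.

When infinite orbits cannot be avoided, most of the known results are
negative. Hodkinson (see \cite{T2}) proved that $\aut{\Q}$ has no
generic pair. Slutsky \cite{Sl} obtained a stronger statement, about
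topological similarity, for the rationals and for the ordered rational
Urysohn space. Kwiatkowska and Malicki \cite{KM2} treated a number of
further ordered structures. On the other hand, Kwiatkowska \cite{Kw}
showed that the countable atomless Boolean algebra has ample generics,
although it lacks the Hrushovski property. The general result closest to
ours is a trichotomy from \cite{KM1}: in an $\omega$-categorical
structure, a tuple with a non-meager class generates a precompact or a
discrete group. It does not say when the discrete case can occur.

We prove that the Hrushovski property is {\it necessary\/} for ample
generics in a wide range of structures. Let $\bbK$ be the
$\omega$-categorical limit of a \Fraisse class $\cK$, and assume one of
the following:
\begin{enumerate}[(a)]
\item the language is finite and binary;
\item $\bbK$ has canonical amalgamation (Definition \ref{def:can});
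\item pairs of partial isomorphisms have cofinal amalgamation
  (Definition \ref{def:cap}).
\end{enumerate}
Theorem \ref{thm:main} says that {\it if $\aut{\bbK}$ has ample
generics, then either $\cK$ has the Hrushovski property, or else $\bbK$
has the strict order property and $\aut{\bbK}$ is not amenable}. The two
alternatives exclude each other, and the Boolean algebra falls under the
second. For binary structures we prove more (Theorem \ref{thm:binary}):
if the group is amenable, or the strict order property fails, then
every $n$-tuple, $n \ge 2$, that generates a group with an infinite
orbit has a meager class. So Hodkinson's theorem is an instance of a
phenomenon that needs no linear order. We do not know whether the
assumptions (a)--(c) can be dropped altogether.

The proofs go through pseudo-orbits. If a tuple has a non-meager class,
then a small perturbation of the tuple does not change the type of a
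given orbit. Such a perturbation replaces all occurrences of a letter in
a word by the same automorphism. Our main task is to show that, for
sufficiently many words, different occurrences may be perturbed
independently. This is an analog of shadowing in topological dynamics,
which Doucha \cite{D} has related to generic actions on the Cantor set.

Section \ref{sec:prelim} collects the facts we need about non-meager
classes. In Section \ref{sec:pseudo} we derive non-amenability and the
strict order property from shadowing. Section \ref{sec:binary} deals
with binary structures, and Section \ref{sec:higher} with the other two
cases.

\section{Brief Review of Generic Tuples}
\label{sec:prelim}

For the model theory used below see \cite{H}. Throughout the paper $\cK$
is a \Fraisse class in a countable relational language, its limit $\bbK$
is $\omega$-categorical, and $G = \aut{\bbK}$. Every countable
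$\omega$-categorical structure can be presented in this way, and for a
finite language $\omega$-categoricity is automatic. The theory of $\bbK$
eliminates quantifiers. The pointwise stabilizer of a set $A$ is denoted
by $G_A$. By the Ryll-Nardzewski theorem every $G$-invariant relation on
$\bbK$ is definable, and for finite $A$ the group $G_A$ has finitely
many double cosets. By the {\it class\/} of a tuple in $G^n$ we mean its
diagonal conjugacy class.

\begin{definition}
  The structure $\bbK$ has the {\it strict order property\/} if some
  definable partial order on tuples has an infinite chain. The group $G$
  is {\it amenable\/} if each of its continuous actions on a non-empty
  compact Hausdorff space has an invariant Borel probability measure.
\end{definition}

The next proposition is well known.

\begin{proposition}\label{prop:easy}
  If $\cK$ has the Hrushovski property, then $G$ is amenable and $\bbK$
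  does not have the strict order property.
\end{proposition}

\begin{proof}
  By \cite[Section 6]{KR}, $G$ contains an increasing chain of compact
  subgroups with dense union, so it is amenable. An infinite chain in a
  definable order contains tuples $b < c$ with the same type over the
  parameters. The partial isomorphism that fixes the parameters and
  sends $b$ to $c$ has no extension under which $b$ is periodic.
\end{proof}

Fix an $\aleph_1$-saturated elementary extension $\bbM$ of $\bbK$ in
which all elementary maps between countable sets extend to
automorphisms, and let $H = \aut{\bbM}$. When an element of $G$ has to
act on $\bbM$, we fix an extension and denote it by the same letter. The
symbol $\equiv$ means that two indexed families have the same type, and
$F_n$ is the free group of rank $n$.

\begin{definition}
  Let $\bar f \in G^n$ and let $a$ be a finite tuple in $\bbK$. A finite
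  set $A \subset \bbK$ containing $a$ {\it isolates $a$ for $\bar f$\/} if
  \[ \big(w(\bar f')a\big)_{w \in F_n} \equiv \big(w(\bar f)a\big)_{w \in F_n} \]
  whenever $\bar f' \in G^n$ agrees with $\bar f$ on $A$.
\end{definition}

The same equivalence then holds for $\bar f' \in H^n$. Indeed, any
finite part of it involves only finite restrictions of the maps $f'_i$.
These can be conjugated into $\bbK$ by an automorphism that fixes
$A \cup \bigcup_i f_iA$, and then extended to elements of $G$.

The following lemma is a form of the weak amalgamation property of
\cite{I, KR}.

\begin{lemma}\label{lem:isolate}
  If the class of $\bar f \in G^n$ is non-meager, then every finite
  tuple $a$ is isolated for $\bar f$ by some finite set.
\end{lemma}

\begin{proof}
  Let $O$ be the orbit of $\bar f$ under conjugation by $G_a$. The class
  of $\bar f$ is a countable union of conjugates of $O$, so the closure
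  $\overline{O}$ has non-empty interior. This interior is
  $G_a$-invariant and meets $O$, hence it contains $\bar f$. It remains
  to note that the type of $(w(\bar f')a)_w$ is the same for all
  $\bar f' \in \overline{O}$.
\end{proof}

A second application of Lemma \ref{lem:isolate} lets us trade small
errors for errors that fix an invariant, and typically infinite, set.

\begin{lemma}\label{lem:errors}
  Suppose that $(\bar f, x_1, \ldots, x_n)$ has a non-meager class, and
  let $A \subset \bbK$ be finite. Put
  \[ E = \langle \bar f \rangle (A \cup x_1A \cup \ldots \cup x_nA),
  \qquad L = H_E. \]
  \begin{enumerate}[(i)]
  \item The group $\langle \bar f \rangle$ normalizes $L$. If $s$ is an
    entry of $(\bar f, x_1, \ldots, x_n)$, then all elements of $LsL$
    agree with $s$ on $A$.
  \item There is a finite set $B$ with $A \subseteq B \subset \bbK$ such
    that $H_B x_i^{\pm 1} H_B \subseteq L x_i^{\pm 1} L$ for all $i$.
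  \end{enumerate}
\end{lemma}

\begin{proof}
  Item (i) is immediate. For (ii), let $A'$ isolate an enumeration of
  $A \cup \bigcup_i x_iA$, and set $B = A' \cup \bigcup_i x_iA'$. Any
  $y \in H_Bx_iH_B$ agrees with $x_i$ on $A'$. Replacing $x_i$ by $y$ in
  the tuple, we see that the map which is the identity on $E$ and sends
  $x_ie$ to $ye$ for $e \in E$ is well defined and elementary. It
  extends to some $v \in L$, and then $x_i^{-1}v^{-1}y \in L$. Thus
  $y \in Lx_iL$. The inclusion for $x_i^{-1}$ follows by taking
  inverses.
\end{proof}

\section{Pseudo-Orbits, Amenability and the Strict Order Property}
\label{sec:pseudo}

We begin by stating how much shadowing is needed. Only closed
pseudo-orbits matter, and only along words in which no syllable is
repeated.

\begin{definition}\label{def:shadow}
  A {\it shadowing system\/} consists of a finite tuple $a$ in $\bbK$, a
  subgroup $W = G_B$ with $B$ finite and containing $a$, an element
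  $x \in G$, and a sequence $(q_j)_{j \in \N}$ in $G$, such that
  \begin{enumerate}[(i)]
  \item the tuples $q_ja$ are pairwise distinct;
  \item if $\eps_1, \ldots, \eps_m \in \{1,-1\}$, the indices
    $i_1, j_1, \ldots, i_m, j_m$ are pairwise distinct, and
    $u_l = q_{i_l}^{-1}q_{j_l}$, then
    \[ a \in (Wx^{\eps_m}W)u_m \cdots (Wx^{\eps_1}W)u_1a
    \quad \Longrightarrow \quad
    x^{\eps_m}u_m \cdots x^{\eps_1}u_1a = a. \]
  \end{enumerate}
\end{definition}

The flow in the next proof plays a role similar to that of the space of
orientations in \cite{EHN}. We show that it is non-empty by the usual
argument for $2$-satisfiability \cite{APT}.

\begin{theorem}\label{thm:pingpong}
  If there is a shadowing system, then $\bbK$ has the strict order
  property and $G$ is not amenable.
\end{theorem}

\begin{proof}
  By Ramsey's theorem we may pass to a subsequence of $(q_j)$ and assume
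  that the double coset $U = Wq_i^{-1}q_jW$ is the same for all $i<j$.
  Set
  \[ \cU = U \cup U^{-1}, \qquad \cX = WxW \cup Wx^{-1}W, \qquad
  P = \bigcup_{m \ge 1} (\cX\cU)^m. \]

  \textbf{Claim.} $1 \notin P$.

  \textit{Proof of the Claim.} Suppose that
  $1 \in (Wx^{\eps_m}W)U^{\delta_m} \cdots (Wx^{\eps_1}W)U^{\delta_1}$,
  where $\eps_l, \delta_l \in \{1,-1\}$. Choose distinct even indices
  $i_1, j_1, \ldots, i_m, j_m$ so that $i_l < j_l$ exactly when
  $\delta_l = 1$. Then $U^{\delta_l} = Wu_lW$ for
  $u_l = q_{i_l}^{-1}q_{j_l}$, and item (ii) of the definition gives
  \[ x^{\eps_m}u_m \cdots u_2x^{\eps_1}q_{i_1}^{-1}q_{j_1}a = a. \]
  The same argument applies with $j_1+1$ in place of $j_1$. Hence
  $q_{j_1}a = q_{j_1+1}a$, contrary to item (i). This proves the claim.

  Let $Y = G/W$, which we identify with the orbit of an enumeration of
  $B$. The set $P$ is a semigroup and $WPW = P$. By the Claim, the
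  condition $g^{-1}h \in P$ defines an invariant strict partial order
  $gW \prec hW$ on $Y$. This order is definable, and the powers of any
  element of $P$ give an infinite chain. So $\bbK$ has the strict order
  property.

  Join $gW$ and $hW$ by a $\cU$-edge if $g^{-1}h \in \cU$, and by an
  $\cX$-edge if $g^{-1}h \in \cX$. Both relations are symmetric. Let
  $\Omega$ consist of all $C \subseteq Y$ such that no $\cU$-edge has
  both ends in $C$ and no $\cX$-edge has both ends outside $C$. This is
  a closed invariant subset of $2^Y$, and $G$ acts on it continuously.

  To see that $\Omega \ne \es$, consider the directed graph on
  $Y \times \{+,-\}$ with an arrow $(y,+) \to (y',-)$ for each
  $\cU$-edge $yy'$ and an arrow $(y,-) \to (y',+)$ for each $\cX$-edge
  $yy'$. By the Claim it has no directed cycles, so there is a linear
  order $<$ in which all arrows go up. Put
  $C = \{y : (y,-) < (y,+)\}$. A $\cU$-edge with both ends $y, y'$ in
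  $C$ would give
  \[ (y,-) < (y,+) < (y',-) < (y',+) < (y,-). \]
  An $\cX$-edge with both ends outside $C$ is excluded in the same way.
  Thus $C \in \Omega$.

  Suppose that $\mu$ is an invariant probability measure on $\Omega$.
  The number $\alpha = \mu\{C : y \in C\}$ does not depend on $y$. The
  points $q_0W$, $q_1W$, $q_2W$ are pairwise joined by $\cU$-edges, so
  $\alpha \le 1/3$. The points $W$ and $xW$ are joined by an $\cX$-edge,
  so $\alpha \ge 1/2$. This contradiction shows that $G$ is not
  amenable.
\end{proof}

\section{Diagonal Conjugacy Classes in Binary Structures}
\label{sec:binary}

In this section the language is finite and all its symbols have arity at
most two. We use this in the following form: a set
$p \subseteq \bbM \times \bbM$ is the graph of an elementary map as soon
as $(b,b') \equiv (c,c')$ for all $(b,c), (b',c') \in p$.

Fix a tuple $(f, x_1, \ldots, x_n)$, $n \ge 1$, with a non-meager class,
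a point $a \in \bbK$, and a set $A$ that isolates $a$ for this tuple.
Let $E$, $L$ and $B$ be given by Lemma \ref{lem:errors} with
$\bar f = f$. The formal symbols $x_i^{\pm 1}$ will be called {\it
letters}.

Call integers $k$ and $k'$ {\it equivalent\/} if
$H_BLf^kH_B = H_BLf^{k'}H_B$. There are finitely many equivalence
classes, because $H_B$ has finitely many double cosets. So we can fix
$N \ge 1$ such that every $k$ with $|k| \ge N$ is equivalent to
infinitely many integers.

\begin{definition}
  A {\it route\/} of length $|\sigma| = m \ge 0$ is a sequence
  $\sigma = ((k_1,t_1), \ldots, (k_m,t_m))$, where the $t_i$ are letters
  and the {\it exponents\/} $k_i$ are integers with $|k_i| \ge N$. We
  associate with it the word
  $w_\sigma = t_mf^{k_m} \cdots t_1f^{k_1}$ and the set
  \[ Z_\sigma = (Lt_mL)f^{k_m} \cdots (Lt_1L)f^{k_1}a. \]
  If $m \ge 1$, we write $k_\sigma = k_m$ and $t_\sigma = t_m$, let
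  $\sigma^-$ be $\sigma$ without its last term, and put
  $Y_\sigma = f^{k_\sigma}Z_{\sigma^-}$.
\end{definition}

So $Z_\sigma$ consists of the endpoints of pseudo-orbits along
$w_\sigma$, and $Z_\es = \{a\}$. The sets $Z_\sigma$ and $Y_\sigma$ are
$L$-invariant, and $Z_\sigma = Lt_\sigma Y_\sigma$.

\begin{lemma}\label{lem:exponents}
  The set $Z_\sigma$ does not change when the exponents of $\sigma$ are
  replaced by equivalent ones.
\end{lemma}

\begin{proof}
  By Lemma \ref{lem:errors}, $LtL = LH_BtH_BL$ for each letter $t$. Also
  $Lf^kL = Lf^k$ and $H_Ba = a$. Hence
  $Z_\sigma = LH_B\,t_m(H_BLf^{k_m}H_B) \cdots t_1(H_BLf^{k_1}H_B)a$.
\end{proof}

The next lemma is the heart of the paper. Its induction has two halves.
Because types are constant along shorter routes, two given pseudo-orbits
can be turned into true orbits of a perturbed tuple. Isolation then
makes types constant along the given routes.

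\begin{lemma}\label{lem:main}
  Let $\sigma$ and $\tau$ be routes and $k \in \Z$. If $k = 0$ and both
  routes are non-empty, assume that $t_\sigma \ne t_\tau$. Then all
  pairs in $Z_\sigma \times f^kZ_\tau$ have the same type.
\end{lemma}

\begin{proof}
  The statements for $(\sigma,\tau,k)$ and $(\tau,\sigma,-k)$ are
  equivalent, so we may assume that $m = |\sigma| \ge l = |\tau|$. We
  use induction on the {\it rank\/} $(m,l,|k|)$, ordered
  lexicographically. The case $m = 0$ is trivial, so let $m \ge 1$. By
  Lemma \ref{lem:exponents} we may assume that the $m+l$ exponents of
  $\sigma$ and $\tau$ are pairwise distinct. Let $\Pi$ be the set of
  non-empty initial segments of $\sigma$ and $\tau$. The two routes have
  no such segment in common, and $k_\pi \ne k_{\pi'}$ for distinct
  $\pi, \pi' \in \Pi$.

  Take $z \in Z_\sigma$ and $z' \in f^kZ_\tau$. We shall find a tuple
  $(f', x'_1, \ldots, x'_n)$ in $H$ that agrees with
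  $(f, x_1, \ldots, x_n)$ on $A$, and for which the words $w_\sigma$ and
  $f^kw_\tau$ send $a$ to $z$ and $z'$ respectively. Since $A$ isolates
  $a$, this gives $(z,z') \equiv (w_\sigma a, f^kw_\tau a)$, which
  proves the lemma.

  {\bf Step 1: the intermediate points.} For each letter $t$ choose
  $y_t \in Lt$ in such a way that $z \in y_{t_\sigma}Y_\sigma$. If
  $k = 0$ and $\tau \ne \es$, arrange also that
  $z' \in y_{t_\tau}Y_\tau$; this is possible because
  $t_\sigma \ne t_\tau$. For $\pi \in \Pi$ we have
  $Z_\pi = Ly_{t_\pi}Y_\pi$, so every $L$-orbit in $Z_\pi$ meets
  $y_{t_\pi}Y_\pi$.

  Put $d_\es = a$. We choose points $d_\pi \in y_{t_\pi}Y_\pi$ for
  $\pi \in \Pi$, going backwards along each route. Let $d_\sigma = z$.
  If $\tau \ne \es$, take $d_\tau$ in the $L$-orbit of $f^{-k}z'$, with
  $d_\tau = z'$ when $k = 0$. Once $d_\pi$ is chosen, write
  $d_\pi = y_{t_\pi}f^{k_\pi}d$ with $d \in Z_{\pi^-}$, and take
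  $d_{\pi^-}$ in the $L$-orbit of $d$. As a result
  \[ z' \in Lf^kd_\tau, \qquad
  d_\pi \in y_{t_\pi}Lf^{k_\pi}d_{\pi^-} \quad \text{for all }
  \pi \in \Pi. \eqno{(1)} \]

  {\bf Step 2: the automorphism $f'$.} We find $f' \in Lf$ such that
  $(f')^kd_\tau = z'$. If $k = 0$, take $f' = f$. Let $k > 0$. By $(1)$
  the points $f^kd_\tau$ and $z'$ have the same type over $E$. For
  $0 < i < k$ both $(f^id_\tau, f^kd_\tau)$ and $(f^id_\tau, z')$ lie in
  $f^i(Z_\tau \times f^{k-i}Z_\tau)$. The rank $(l,l,k-i)$ is below
  $(m,l,k)$, so these two pairs have the same type. As the language is
  binary, some $v \in L$ fixes $f^id_\tau$ for all $0 < i < k$ and sends
  $f^kd_\tau$ to $z'$. Put $f' = vf$. If $k < 0$, apply the same
  argument to $f^{-1}$.

  For $\pi \in \Pi$ set $e_\pi = (f')^{k_\pi}d_{\pi^-}$. Since $f$
  normalizes $L$, we have $(f')^{k_\pi} \in Lf^{k_\pi}$, and $(1)$ gives
  \[ e_\pi \in Y_\pi, \qquad d_\pi \in y_{t_\pi}Le_\pi. \eqno{(2)} \]

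  {\bf Step 3: the automorphisms $x'_i$.} Fix $i$ and let
  \[ p = x_i|_A \cup \{(e_\pi,d_\pi) : t_\pi = x_i\} \cup
  \{(d_\pi,e_\pi) : t_\pi = x_i^{-1}\}. \]
  We show that $p$ is an elementary map by checking its members two at a
  time. By $(2)$, each member of $p$ lies in the graph of an element of
  $Lx_iL$, and such an element extends $x_i|_A$. So it is enough to
  compare the members that come from distinct $\pi, \pi' \in \Pi$. We
  may assume that $|\pi| \ge |\pi'|$. Let $t = t_\pi$.

  {\bf Case 1.} $t_{\pi'} = t$. We need
  $(e_\pi,e_{\pi'}) \equiv (d_\pi,d_{\pi'})$. By $(2)$, both
  $(e_\pi,e_{\pi'})$ and $y_t^{-1}(d_\pi,d_{\pi'})$ lie in
  \[ Y_\pi \times Y_{\pi'} =
  f^{k_\pi}\big(Z_{\pi^-} \times f^{k_{\pi'}-k_\pi}Z_{(\pi')^-}\big). \]
  Here $k_{\pi'} - k_\pi \ne 0$ and both routes are shorter than $m$, so
  the inductive hypothesis applies.

  {\bf Case 2.} $t_{\pi'} = t^{-1}$. We need
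  $(e_\pi,d_{\pi'}) \equiv (d_\pi,e_{\pi'})$. Note that
  $y_t^{-1}e_{\pi'} \in t^{-1}LY_{\pi'} \subseteq Z_{\pi'}$. Hence both
  $(e_\pi,d_{\pi'})$ and $y_t^{-1}(d_\pi,e_{\pi'})$ lie in
  \[ Y_\pi \times Z_{\pi'} = f^{k_\pi}Z_{\pi^-} \times Z_{\pi'}, \]
  and $k_\pi \ne 0$. If $|\pi'| < m$, both routes here are shorter than
  $m$. If $|\pi'| = m$, then $\{\pi,\pi'\} = \{\sigma,\tau\}$ and
  $l = m$, so the rank $(m,m-1,|k_\pi|)$ is below $(m,l,|k|)$. Either
  way the inductive hypothesis applies.

  Extend $p$ to $x'_i \in H$. The tuple $(f', x'_1, \ldots, x'_n)$
  agrees with the original one on $A$. For this tuple the word
  $t_\pi f^{k_\pi}$ sends $d_{\pi^-}$ to $d_\pi$, for every
  $\pi \in \Pi$. So $w_\sigma$ sends $a$ to $z$, and by Step 2 the word
  $f^kw_\tau$ sends $a$ to $z'$.
\end{proof}

\begin{theorem}\label{thm:binary}
  Let $\bbK$ be a \Fraisse limit in a finite binary language. Suppose
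  that $\aut{\bbK}$ is amenable, or that $\bbK$ does not have the strict
  order property. If a tuple of at least two automorphisms has a
  non-meager diagonal conjugacy class, then all orbits of the group it
  generates are finite.
\end{theorem}

\begin{proof}
  Write the tuple as $(f, x_1, \ldots, x_n)$. Suppose first that some
  point $a$ has an infinite $f$-orbit, and use the above notation for
  this point. We check that $a$, $W = G_B$, $x = x_1$ and $q_j = f^{Nj}$
  form a shadowing system. Item (i) of Definition \ref{def:shadow} is
  clear. By Lemma \ref{lem:errors}, the premise of item (ii) implies
  that $a \in Z_\sigma$, where $\sigma$ is the route with terms
  $(N(j_l-i_l), x^{\eps_l})$. By Lemma \ref{lem:main} all pairs in
  $Z_\sigma \times \{a\}$ have the type of $(a,a)$. In particular
  $w_\sigma a = a$, as required. This contradicts Theorem
  \ref{thm:pingpong}.

  So all orbits of $f$ are finite. Now let $a$ be any point. The
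  corresponding set $E$ is finite, and hence $f^d \in L$ for some
  $d \ge 1$. For every route $\sigma$, all pairs in
  $Z_\sigma \times f^dZ_\sigma = Z_\sigma \times Z_\sigma$ have the same
  type. Thus $Z_\sigma$ is a single point, which is fixed by $L$. Any
  point in the orbit of $a$ under the tuple has the form
  $f^kt_mf^{k_m} \cdots t_1f^{k_1}a$ with $k, k_i \in \Z$. Adding
  multiples of $d$ to the $k_i$, we see that it lies in $f^kZ_\sigma$
  for some route $\sigma$. So the whole orbit is fixed pointwise by
  $L = H_E$. It is finite, since there are finitely many types over $E$.
\end{proof}

\begin{remark}
  A non-trivial automorphism of a linear order has an infinite orbit.
  Theorem \ref{thm:binary} therefore contains the known fact that all
  classes of pairs are meager for the rationals, the ordered random
  graph and the ordered random poset \cite{T2, Sl, KM2}. The groups of
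  these structures are extremely amenable by the results of \cite{KPT}
  and the corresponding Ramsey theorems.
\end{remark}

\section{Structures of Higher Arity}
\label{sec:higher}

We return to an arbitrary $\omega$-categorical limit $\bbK$. The
induction in Lemma \ref{lem:main} now breaks down, because the type of
several points over $A$ is no longer determined by pairs. We give two
other constructions of a shadowing system.

\subsection*{Canonical amalgamation.}
The following notion is a variant, with countable bases, of the
stationary independence of Tent and Ziegler \cite{TZ}. It asks for
neither symmetry nor transitivity.

\begin{definition}\label{def:can}
  The structure $\bbK$ has {\it canonical amalgamation\/} if one can
  assign to each complete type $p$ in finitely many variables over a
  countable (possibly finite or empty) subset of $\bbM$ a complete
  extension $\hat p$ over $\bbM$, so that the assignment commutes with
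  the action of $H$ and with renaming and omitting variables.
\end{definition}

Free amalgamation classes have this property. So do the random poset and
the atomless Boolean algebra (use pushouts), the rationals (put new
points at the top of their cuts), and the random tournament (direct all
new edges away from the new points).

Given a countable set $E$, call a sequence of tuples $(b_1,\ldots,b_n)$
{\it free\/} if each $b_i$ realizes the restriction of
$\widehat{\tp(b_i/E)}$ to $Eb_1 \ldots b_{i-1}$. Freeness is preserved
by automorphisms that map $E$ onto itself, and by deleting terms or
coordinates. Each $\hat p$ with $p$ over $E$ is $H_E$-invariant. By
induction on $n$, the type of a free sequence over $E$ is therefore
determined by the types of its terms over $E$.

In the next proof the conjugates $g^{-j}hg^j$ serve as independent
letters. This device is familiar from embeddings into two-generated
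groups, see for example \cite{Ga}.

\begin{lemma}\label{lem:can}
  Suppose that $\bbK$ has canonical amalgamation, the class of
  $(f,g,h,x)$ is non-meager, and $f$ has an infinite orbit. Then there
  is a shadowing system.
\end{lemma}

\begin{proof}
  Let $a$ have an infinite $f$-orbit and let $A$ isolate $a$. Take $E$,
  $L$ and $B$ from Lemma \ref{lem:errors} with $\bar f = (f,g,h)$, and
  let $W = G_B$. Put $r_j = g^{-j}hg^j$ and $q_j = r_jf^{k_j}$, where
  the integers $k_j$ are chosen so that the points $q_ja$ are distinct.

  Assume the premise of item (ii) in Definition \ref{def:shadow}, and
  let $J$ be the set of the $2m$ indices in it. Since each $u_l$
  normalizes $L$ and $L$ fixes $a$, Lemma \ref{lem:errors} gives
  \[ a \in x^{\eps_m}(Lu_m) \cdots x^{\eps_1}(Lu_1)a,
  \quad \text{where} \quad
  Lu_l = f^{-k_{i_l}}r_{i_l}^{-1}(Lr_{j_l})f^{k_{j_l}}. \]
  So there are $r'_j \in Lr_j$, $j \in J$, such that the word
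  $w = x^{\eps_m}u_m \cdots x^{\eps_1}u_1$ fixes $a$ once every $r_j$ is
  replaced by $r'_j$. Each index occurs in $w$ once, so this computation
  uses a single value $c_j = r'_jd_j$ of each $r'_j$. It is enough to
  find $g' \in Lg$ and $h' \in Lh$ such that
  \[ (g')^{-j}h'(g')^jd_j = c_j \quad \text{for all } j \in J. \eqno{(3)} \]
  Indeed, then $w(f,g',h',x)$ fixes $a$, and so does $w(f,g,h,x)$,
  because $A$ isolates $a$.

  Let $z^0$ be a tuple listing all $c_j$ and $d_j$, and let
  $n = \max J$. Extend $z^0$ to a free sequence $(z^0, \ldots, z^n)$
  with $\tp(z^i/E) = \tp(g^iz^0/E)$. The free sequences
  $(gz^0, \ldots, gz^{n-1})$ and $(z^1, \ldots, z^n)$ have the same type
  over $E$. Hence some $g' \in Lg$ sends $z^i$ to $z^{i+1}$ for all
  $i < n$.

  The points $c^*_j = (g')^jc_j$ and $d^*_j = (g')^jd_j$ are coordinates
  of $z^j$. So the sequences $(c^*_j)_{j \in J}$ and
  $(hd^*_j)_{j \in J}$ are free. Moreover,
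  \[ \tp(c^*_j/E) = \tp(g^jr_jd_j/E) = \tp(hg^jd_j/E) = \tp(hd^*_j/E). \]
  Hence some $h' \in Lh$ sends $d^*_j$ to $c^*_j$ for all $j \in J$,
  which is $(3)$.
\end{proof}

\subsection*{Cofinal amalgamation.}
An {\it $n$-system\/} is a structure from $\cK$ together with $n$
partial isomorphisms of it. An embedding of systems is an embedding of
structures that carries the graph of each partial isomorphism into the
graph of the corresponding one.

\begin{definition}\label{def:cap}
  A system is an {\it amalgamation base\/} if any two of its extensions
  can be amalgamated over it. We say that $n$-systems have {\it cofinal
  amalgamation\/} if each of them embeds into an amalgamation base.
\end{definition}

This condition goes back to Truss \cite{T1}. Together with the joint
embedding property for $n$-systems it yields a comeager class in $G^n$
\cite[Theorem 6.2]{KR}. It is also the condition verified, in dual form,
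for the Boolean algebra in \cite{Kw}.

\begin{lemma}\label{lem:cap}
  Suppose that $2$-systems have cofinal amalgamation, the class of
  $(f,x)$ is non-meager, and $f$ has an infinite orbit. Then there is a
  shadowing system.
\end{lemma}

\begin{proof}
  Let $A_0$ isolate a point with an infinite $f$-orbit. Extend
  $(f|_{A_0}, x|_{A_0})$ to an amalgamation base $(A; p_1, p_2)$ inside
  $\bbK$, and replace $(f,x)$ by any pair in $G^2$ that extends
  $(p_1,p_2)$. Let $a$ enumerate $A$. The $f$-orbit of $a$ is still
  infinite. Moreover, $A$ isolates $a$ for $(f,x)$. To see this, let
  $(f',x')$ be another pair extending $(p_1,p_2)$. Arbitrarily large
  finite restrictions of the two pairs amalgamate over the base, and the
  amalgam identifies $w(f,x)a$ with $w(f',x')a$ whenever both are
  defined.

  Put $B = A \cup fA \cup xA$ and $W = G_B$. For $w$ in the free group
  $F(s,t)$ write $\dot w = w(f,x)$. We view $F(s,t)$ as a tree with
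  edges $\{w,wr\}$, $r \in \{s,t\}$. A {\it pseudo-orbit\/} on a finite
  subtree $T$ is a family $(g_w)_{w \in T}$ in $G$ such that
  $g_w^{-1}g_{wr} \in W\dot rW$ for all edges $\{w,wr\}$ of $T$.

  \textbf{Claim.} $(g_wa)_{w \in T} \equiv (\dot wa)_{w \in T}$ for
  every pseudo-orbit on $T$.

  \textit{Proof of the Claim.} If the claim holds for $T$, then it holds
  for left translates of $T$. It also holds for subtrees of $T$, since
  a pseudo-orbit on a subtree extends to $T$. Enumerate $F(s,t)$ by
  non-decreasing length, starting with $1, s, t$, and let $T_k$ consist
  of the first $k$ words. It is enough to treat the trees $T_k$, and we
  may assume that $g_1 = 1$. Then $g_ra = \dot ra$ for $r \in \{s,t\}$,
  which settles the case $k = 3$.

  Let $k > 3$, let $u$ be the last word of $T_k$, and fix
  $r \in \{s,t\}$. The set $S = T_k \cap r^{-1}T_k$ is a subtree
  containing $1$, and $rS \subseteq T_k$. One of the words $ru$,
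  $r^{-1}u$ is longer than $u$, so one of $S$, $rS$ is contained in
  $T_{k-1}$. By induction the claim holds for both of them. Therefore
  $(g_wa)_{w \in S} \equiv (g_{rw}a)_{w \in S}$, and some $r' \in G$
  sends $g_wa$ to $g_{rw}a$ for all $w \in S$. In particular $r'$ agrees
  with $\dot r$ on $A$. Since $T_k$ is closed under deleting the
  leftmost letter, $w(s',t')a = g_wa$ for all $w \in T_k$. The claim
  follows because $A$ isolates $a$.

  Now take $q_j = f^j$. Every word $w$ in item (ii) of Definition
  \ref{def:shadow} is reduced. The premise of that item gives a
  pseudo-orbit on the path from $1$ to $w$ with $g_1 = 1$ and
  $g_wa = a$. By the Claim, $\dot wa = a$.
\end{proof}

To pass from single automorphisms to tuples we use the following
consequence of \cite[Theorem 4.7]{KM1}.

\begin{theorem}[Kwiatkowska--Malicki]\label{thm:km}
  Suppose that finite subsets of a \Fraisse limit have finite algebraic
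  closures and that its automorphism group has ample generics. If each
  single finite partial isomorphism extends to an automorphism of a
  finite substructure, then the class has the Hrushovski property.
\end{theorem}

\begin{theorem}\label{thm:main}
  Let $\cK$ be a \Fraisse class whose limit $\bbK$ is
  $\omega$-categorical, and suppose that $\aut{\bbK}$ has ample
  generics. Assume that the language is finite and binary, or that
  $\bbK$ has canonical amalgamation, or that $2$-systems have cofinal
  amalgamation. Then the following are equivalent:
  \begin{enumerate}[(i)]
  \item $\cK$ has the Hrushovski property;
  \item $\aut{\bbK}$ is amenable;
  \item $\bbK$ does not have the strict order property.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Proposition \ref{prop:easy}, (i) implies (ii) and (iii). Assume
  (ii) or (iii), and suppose that the generic automorphism has an
  infinite orbit. Then so does the first entry of a generic tuple of any
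  length. In the binary case this contradicts Theorem \ref{thm:binary}.
  In the other two cases Lemma \ref{lem:can} or Lemma \ref{lem:cap}
  gives a shadowing system, contrary to Theorem \ref{thm:pingpong}.

  So automorphisms with finite orbits are dense in $G$, and each finite
  partial isomorphism extends to an automorphism of a finite
  substructure. Algebraic closures of finite sets are finite by
  $\omega$-categoricity. Now Theorem \ref{thm:km} gives (i).
\end{proof}

Under canonical amalgamation we obtain a characterization of the
Hrushovski property.

\begin{corollary}
  Let $\bbK$ be $\omega$-categorical with canonical amalgamation. Then
  $\cK$ has the Hrushovski property if and only if $\aut{\bbK}$ is
  amenable and has ample generics. The same is true with amenability
  replaced by the absence of the strict order property.
\end{corollary}

\begin{proof}
  By Theorem \ref{thm:main} we only need to see that the Hrushovski
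  property gives ample generics. It says that systems whose maps are
  total are cofinal. Suppose that two such systems, on sets $C$ and $D$,
  extend a third one, on a possibly empty set $A$. Place $C$ so that it
  realizes $\widehat{\tp(C/A)}$ over $D$. The assignment
  $p \mapsto \hat p$ commutes with automorphisms and with permutations
  of variables, so the unions of the corresponding maps are
  automorphisms of $C \cup D$. Thus for every $n$ the $n$-systems have
  joint embedding and cofinal amalgamation, and
  \cite[Theorem 6.2]{KR} applies.
\end{proof}

\begin{remark}
  The atomless Boolean algebra satisfies the assumptions of Theorem
  \ref{thm:main} and none of (i)--(iii). Ample generics cannot be
  weakened to a comeager conjugacy class, as $\aut{\Q}$ shows
  \cite{T1}. Nor can $\omega$-categoricity be omitted. Take infinitely
  many disjoint copies of $\Z$ with the binary relations $y = x+k$. The
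  group $\Z^{\N} \rtimes S_\infty$ of this structure is amenable. It has
  ample generics, since the systems that permute finitely many copies
  are cofinal and amalgamate disjointly. Yet a translation of one copy
  has infinite orbits.
\end{remark}

\end{document}
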